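\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\Kill}{\mathrm{Kill}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\Grow}{\mathrm{Grow}}
\newcommand{\sO}{\mathsf O}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}

\title{\bf Guided perturbations and an unstable filter\\ for a directly observed spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rebeschini and van Handel conjectured that if a stable nearest-neighbour Markov chain on $\{-1,1\}^{\ZZ}$ is observed at every site through independent sign flips, then its nonlinear filter is stable. We disprove this conjecture. Our signal converges to its unique invariant measure from every initial state. Yet for all flip probabilities slightly below $1/2$ there is a local event which can be predicted from the observations together with the arbitrarily remote past, but not from the observations alone. To bound what the observations reveal, we enlarge their filtration and add a control to the noise that drives the signal. The control guides the signal through the observed data while reversing the event, and it has importance weight one. It is constructed scale by scale from a hierarchy of codes.
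\end{abstract}

\section{Introduction}

A nonlinear filter that runs for a long time should forget its initial condition. For finite-dimensional models this property is well understood. Much less is known when the signal has infinitely many interacting components and each of them is observed, as in idealised models of data assimilation. We consider the simplest model of this kind.

Let $X=(X_t)$ be a Markov chain on $\{-1,1\}^{\ZZ}$ with transition kernel
\begin{equation}\label{signal}
P(x,\mathrm dz)=\prod_{v\in\ZZ}P^v(x^{v-1},x^v,x^{v+1};\mathrm dz^v).
\end{equation}
The observations are
\begin{equation}\label{obs}
Y_t^v=X_t^v\,\xi_t^v,
\end{equation}
where the signs $\xi_t^v$ are independent of each other and of $X$, and $\PP[\xi_t^v=-1]=p$.

Suppose that $X$ has a unique invariant measure $\lambda$, and take $(X_t,Y_t)_{t\in\ZZ}$ to be stationary. The signal is \emph{stable} if $\PP[X_t\in A\mid X_0]\to\lambda(A)$ in $L^1$ for every measurable set $A$. The filter is \emph{stable} if for every such $A$
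\[
D_t(A):=\EE\bigl|\PP[X_t\in A\mid X_0,Y_1,\dots,Y_t]-\PP[X_t\in A\mid Y_1,\dots,Y_t]\bigr|\longrightarrow0 .
\]

Rebeschini and van Handel (2015) showed that the filter of a stable signal can be unstable if one observes products of neighbouring spins. Their example rests on the invariance of such observations under a global change of sign. For $p\ne1/2$ the observations \eqref{obs} have no symmetry, since different configurations give different observation laws. Conjecture~4.1 of their paper asserts that in the model \eqref{signal}--\eqref{obs} stability of the signal implies stability of the filter.

\subsection*{Method and results}

We show that the conjecture is false.

\begin{theorem}\label{main}
There are a kernel of the form \eqref{signal} and a number $p_0<1/2$ with the following properties.
\begin{enumerate}
\item[(i)] From every initial state the law of $X_t$ converges weakly to the same measure $\lambda$. In particular, $\lambda$ is the unique invariant measure and the signal is stable.
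\item[(ii)] For every $p\in(p_0,1/2)$ there is a cylinder set $A$ such that $D_t(A)\ge1/4$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

The signal creates random bits $\kappa_0,\kappa_1,\dots$, further and further to the right and further and further in the past. It displays each sum $\kappa_{n-1}+\kappa_n$ so many times that the observer can read it. The bit $\kappa_0$ is a function of the present state. An observer who also knows the remote past knows $\kappa_n$ for large $n$, and hence $\kappa_0$. The difficulty is to keep the individual bits hidden from an observer who lacks this knowledge. Every spin is observed at all times, and every site can pass on only one bit per unit of time.

Our proof that the bits stay hidden has some resemblance to the guided processes of Eklund, Lang and Schauer (2025). They enlarge the filtration by the observations and steer a diffusion towards the data by adding a control to its driving noise. An importance weight accounts for the change of measure. Here the driving noise consists of fair coins. We enlarge the observation filtration by the positions at which the data are informative, and construct a control which changes all the $\kappa_n$ and none of the informative observations. Adding a control modulo two preserves the law of the coins, so the weight is one. The guided and the original trajectory are therefore equally likely given the data.

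The local rules $P^v$ in our example depend on $v$, as the conjecture permits, and their probabilities lie in $\{0,\frac12,1\}$. We make no claim about translation-invariant or strictly positive kernels, or about small $p$.

\subsection*{Notation}

We identify spins with elements of $\FF_2$ when describing the signal. A \emph{coin} is an independent uniform element of $\FF_2$. We put $\theta=1-2p$. We write $X_{\le t}$ for $(X_s)_{s\le t}$, and likewise for $Y$. Logarithms are to base two. A random subset of $\ZZ^2$ is \emph{$k$-dependent} if its restrictions to any two sets at $\ell^\infty$-distance at least $k$ are independent.

\subsection*{Related work}

The question whether filters inherit ergodicity goes back to Blackwell (1957) and Kunita (1971). Positive results for nondegenerate, effectively finite-dimensional observations are due to van Handel (2009a) and Tong and van Handel (2014). Results based on observability are in van Handel (2009b), and van Handel (2012) gives a counterexample with nondegenerate observations. The closest work is Rebeschini and van Handel (2015). Besides the example above, they prove a partial result towards their conjecture for translation-invariant models, and its translation-invariant analogue in continuous time.

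Our construction borrows from cryptography and fault tolerance. Hiding a computation by random masks that are repeatedly refreshed is due to Ishai, Sahai and Wagner (2003). Random leakage was treated by Ajtai (2011), and by recursion in Ananth, Ishai and Sahai (2018). The comparison of noisy with random leakage appears in Duc, Dziembowski and Faust (2014). Hierarchical simulation in one dimension follows G\'acs (2001). Concatenating codes of growing length to keep a positive rate is an idea of Yamasaki and Koashi (2024), which Gidney and Bergamaschi (2025) carried out on a line. The chain of displayed sums is a classical form of entanglement swapping (\.Zukowski et al., 1993). The algebra in lemma~\ref{taps} is known from continued fractions over $\FF_2$ and linear cellular automata, see Niederreiter (1987) and Cattell and Muzio (1996). Our proofs do not assume any of these results.

\subsection*{Outline}

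In section~\ref{sec:machine} we show that kernels of the form \eqref{signal} can carry out local computations on a tape with a random clock. In section~\ref{sec:guide} we write a program for such a tape and construct the guiding control. Section~\ref{sec:filter} combines the two and proves theorem~\ref{main}. Theorems are proved where they are stated or applied; the lemmas and the proposition are proved in appendix~\ref{app}.

\section{Computing with nearest-neighbour spins}\label{sec:machine}

\subsection{Streams and gadgets}

The \emph{stream} of site $v$ is the sequence $t\mapsto X^v_{t+v}$. A \emph{gadget} is a finite interval of sites whose last site ignores its right neighbour. Its input $(i_t)$ is the stream of the site to its left, and its output is the stream of its last site. In a chain of gadgets no gadget influences those to its left. For $g\ge2$ let
\[
\cT(g)=\{g,\lceil g/2\rceil,\lceil g/4\rceil,\dots,2\}.
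\]

\begin{lemma}\label{taps}
Let $g\ge2$ and let $f$ be a Boolean function of three bits and possibly a fresh coin. There is a gadget with $g$ sites whose output, after a bounded time and from any initial state, satisfies
\[
o_t=f(i_t,o_{t-1},e_t),\qquad e_t=\sum_{d\in\cT(g)}o_{t-d}.
\]
The stream of each of its sites at time $t$ is then a function of $o_{t-g},\dots,o_t$.
\end{lemma}

We call the elements of $\cT(g)$ \emph{taps}. For $g=2$ we have $e_t=o_{t-2}$. We mainly use the gadgets
\begin{align*}
\Flip:&\quad o_t=i_t+o_{t-1}(1+o_{t-2}), &
\Kill(g):&\quad o_t=i_t(1+o_{t-1}e_t),\\
\Thin(g):&\quad o_t=i_t(1+e_t), &
\Grow(2^j):&\quad o_t=i_t\vee o_{t-1}(e_t+j),
\end{align*}
and $\Thin(1)$: $o_t=i_t(1+o_{t-1})$.

A one in a stream is a \emph{pulse}. A \emph{cluster} is a pulse, its \emph{guard}, followed by one \emph{bit}. A \emph{gap} is the distance between consecutive pulses or, in a stream of clusters, between consecutive guards. Consider a stream of clusters with gaps at least three. Then $\Flip$ negates every bit, and $\Kill(g)$ clears each bit at whose position $e_t=1$. Neither changes the guards.

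\subsection{The clock}

Let $w$ and $G\ge4w$ be powers of two. Let $0=\pi_0<\pi_1<\dots<\pi_Q=3w/4$ be integers whose successive differences lie in $[6,w/4-3]$ and decrease by at least three each time.

Site $0$ produces a stream $z$ in which $z_t=1$ if $z_{t-1}=0$, and $z_t$ is a coin otherwise. Its gaps are thus independently equal to one or two. Every $G$-th pulse of $z$ is a \emph{trigger}. An oscillator $u$ has $u_t=1$ at a trigger and $u_t=1+u_{t-1}$ otherwise. Let $a_t$ count the pulses of $z$ modulo $G$, so that the triggers are the pulses that make $a_t=0$. Let $b_t$ count the pulses of $u$ modulo $2^{h}G/2$, for some $h\ge0$. Then
\[
Z_t=(z_t,a_t,u_t,b_t)
\]
is a finite Markov chain. Let $\tau_i-w/2$ be the successive times at which a pulse of $u$ makes $b_t$ divisible by $G/2$. The interval $[\tau_i,\tau_{i+1})$ is \emph{frame} $i$.

\begin{lemma}\label{clock}
(a) The chain $Z$ has a single recurrent class, which is aperiodic. Its stationary law is unchanged when a constant is added to $b$. Moreover $\tau_i-\tau_{i-1}=G-\sigma_i$ with $\sigma_i\in\{0,1\}$.

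(b) There is a finite chain of gadgets starting at site $0$ with the following property. After a bounded time and from any initial state, all its streams are fixed functions of a bounded stretch of the past of $Z$, for some starting value of $Z$ with $h=0$. Its output has pulses exactly at the times
\[
\tau_i+\{0,w,2w,\dots,G-w\}\quad\text{and}\quad\tau_i+\{\pi_1,\dots,\pi_Q\}.
\]
\end{lemma}

We regard these pulses as guards of clusters with bit zero. The clusters of the first kind are \emph{carriers} and those of the second kind are \emph{slots}. The random variables $\sigma_i$ prevent the clock from being periodic, which would contradict stability.

\subsection{Local rules}

Some of the slots are designated as \emph{registers}. A stream is \emph{clean} if it has the guards of lemma~\ref{clock} and all bits outside the registers vanish.

A \emph{rule} replaces the registers of each frame $i$ by a function of data attached to the frames $i-n,\dots,i-2$, for a fixed $n$. These data are the old registers, a fixed number of fresh coins per frame, and optionally a \emph{running sum} $\rho$ of one register $q$. By this we mean a solution of
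\[
\rho(i)=\rho(i-1)+q(i-1).
\]
A running sum is determined by $q$ up to an additive constant.

\begin{proposition}\label{rules}
For any finite family of rules one can choose $w$, $G$, $\pi_1,\dots,\pi_Q$ and an integer $n'$ such that each rule is realised by a chain of gadgets with fewer than $G$ sites, in the following sense. If the input is clean, then after a bounded time and from any initial state the output is clean and its registers are given by the rule. Moreover, the value in frame $i$ of the stream of any site of the chain is a fixed function of the clock, the input registers, the coins and the running sum in the frames $i-n',\dots,i$.
\end{proposition}

Thus the only permanent memory of such a chain is the constant in its running sum. The bound on the number of sites will matter: a rule can delay data by many frames, although its chain is crossed in less time than a frame lasts.

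\section{Guided perturbations}\label{sec:guide}

\subsection{Instructions and perturbations}

Let $V$ be a vector space over $\FF_2$. A \emph{$V$-tape} has cells $x\in\ZZ$. Each cell holds four public bits $q^1,\dots,q^4$ and two data symbols $A,B\in V$. With $\{U,U'\}=\{A,B\}$, an \emph{instruction} is one of the following operations, applied to the whole tape.
\begin{itemize}
\item Set $q^a\leftarrow f(q^b,q^c)$ for a Boolean function $f$. This includes the idle instruction.
\item Shift $q^a$ or $U$ by one cell to the left or right.
\item \emph{Halve} $q^a$, that is, delete every second one in it.
\item In all cells with $q^a=1$ set $U\leftarrow U+U'$, or $U\leftarrow0$, or $U\leftarrow$ a fresh value.
\end{itemize}
A \emph{history} of a sequence of instructions is a sequence of tapes that obeys them, with arbitrary fresh values and either choice in each halving.

Fix the public part of a history. The possible data parts then form a vector space. A \emph{perturbation} $\Delta$ is an element of this space that has finite support at each time. Its fresh values play the role of the control. We say that $\Delta$ \emph{avoids} a set $\Phi$ of \emph{faults} if $A$ and $B$ vanish in cell $x$ at time $s$ for all $(x,s)\in\Phi$.

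\subsection{One level of simulation}

Fix an integer $k\ge6$ and put $\ell=6k^2$. Let $m$ be a large power of two and $r=\ell\log m$. Choose $h_1,\dots,h_{m-1}\in\FF_2^r$ such that $h_1,\dots,h_r$ are the unit vectors and any $\ell$ of them are linearly independent. This can be done greedily, since at most $m^{\ell-1}<2^r$ vectors are forbidden at each choice.

Suppose that $q^1$ has a one in every $m$-th cell. This divides a $V$-tape into \emph{blocks} with positions $0,\dots,m-1$. Position $0$, where $q^1=1$, holds the \emph{work symbols}. The symbols of $A$ or of $B$ at the positions $1,\dots,m-1$ form a \emph{word}. The positions $u>r$ are the \emph{data positions}. A word $U$ \emph{encodes} the element of $V'=V^{m-1-r}$ with coordinates
\[
U(u)+\sum_{\nu=1}^rh_u^\nu\,U(\nu),\qquad r<u<m.
\]
The words encoding zero are the \emph{masks} $u\mapsto\sum_\nu h_u^\nu v_\nu$ with $v\in V^r$. A mask can take prescribed values on any $\ell$ positions. Hence
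\begin{equation}\label{code}
\text{every element of $V'$ is encoded by a word vanishing on any $\ell$ given positions.}
\end{equation}

We let each block represent one cell of a $V'$-tape. Its data are encoded by the two words, and its $a$-th public bit is stored in $q^2$ at position $a$. The bits $q^3,q^4$ serve as scratch space. Any position can be addressed by a shifted copy of $q^1$. An instruction of the $V'$-tape is then simulated by $O(m)$ instructions as follows.
\begin{itemize}
\item For a public instruction, copy $q^2$ to the scratch bits, align the operands by shifts, compute the result and write it into $q^2$ at the addressed position. A simulated shift is a shift by $m$ cells. For a halving, extract the stored bit, which leaves at most one nonzero entry per block, and halve once.
\item A shift of $U$ is simulated by $m$ shifts of $U$.
\item For a conditional instruction, spread the stored condition over its block by shifts and disjunctions. Then apply the same instruction once, in all cells of the selected blocks.
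\end{itemize}

To \emph{refresh} $U$, do the following for $\nu=1,\dots,r$. Set the work symbol of $U'$ to a fresh value $v_\nu$. Shift $U'$ to the right $m-1$ times, and add the work symbol to $U$ whenever it stands at a position $u$ with $h_u^\nu=1$. Shift $U'$ back and set its work symbol to zero. This adds a fresh mask to each word of $U$ and changes no encoded value. A \emph{pass} is a refresh of $A$ followed by a refresh of $B$.

The full simulation of an instruction consists of one idle instruction, the simulation above, $\ell+1$ passes, and further idle instructions up to a total of exactly $m^2$. This is possible for $m\ge m_0(k)$, since the passes take $O(\ell^2m\log m)$ instructions.

Let simulated time $s$ correspond to time $sm^2$. The \emph{window} $W(x,s)$ consists of the blocks $x-2,\dots,x+2$ at the times in $[(s-2)m^2,(s+2)m^2]$.

\begin{lemma}\label{lift}
Let $\Phi$ be a set of faults for the $V$-tape, and let $\Delta'$ be a perturbation of the $V'$-tape. Suppose that $W(x,s)$ contains at most $\ell/2$ faults whenever $\Delta'$ is nonzero at $(x,s)$, and none if in addition $s=0$. Then there is a perturbation $\Delta$ of the $V$-tape that avoids $\Phi$ and has the following properties. At time $0$ it vanishes outside the data positions. At each time $sm^2$ it encodes $\Delta'(s)$, and it vanishes on every block in which $\Delta'(s)$ does.
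\end{lemma}

\subsection{The hierarchy}

Take a power of two $m_0\ge m_0(k)$ and put
\[
m_j=2^jm_0,\qquad r_j=\ell\log m_j,\qquad M_j=m_1\cdots m_j,\qquad M_0=1 .
\]
We choose $m_0$ so large that
\begin{equation}\label{rate}
\sum_{j\ge1}\frac{r_j+1}{m_j}\le\frac1{10}.
\end{equation}
Let $V_0=\FF_2$. The tape of level $j$ is a $V_j$-tape, and it simulates the tape of level $j+1$ with block length $m_{j+1}$. A cell of level $j$ thus consists of $M_j$ cells of level $0$, and an instruction of level $j$ takes $M_j^2$ instructions of level $0$.

\emph{Stage} $j$ consists of $2m_{j+1}^2$ instructions of level $j$. The first $m_{j+1}^2$ are idle, and each of them is called a \emph{round}. The others form the \emph{promotion}, which prepares the next level. It halves the constant sequence one $\log m_{j+1}$ times and stores the result in $q^1$. It then sets $A$ to zero at the positions $0,\dots,r_{j+1}$, and sets $q^2$ to zero. It is padded with idle instructions, the first one included.

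The program $\Pi$ is the sequence of level $0$ instructions obtained by running the stages $0,1,2,\dots$ in order, starting from the zero tape. During the rounds of stage $j$ its public bits have period $M_j$. Its $h$-th halving acts on a sequence that has exactly one nonzero entry per period $2^{h-1}$.

Call a cell $x$ of level $0$ \emph{$j$-admissible} if, for each $1\le i\le j$, the level $i-1$ cell containing it is at a data position of its block. Such an $x$ indexes a coordinate of $V_j$. The corresponding coordinate of $A$, in the level $j$ cell containing $x$, is the \emph{logical bit} at $x$. It is a linear function of the $M_j$ bits of $A$ in that cell. A round preserves logical bits. If $x$ is $(j+1)$-admissible, the promotion turns its logical bit of level $j$ into its logical bit of level $j+1$.

\begin{theorem}\label{guide}
There is $\delta(k)>0$ with the following property. Fix a public history of $\Pi$ in which cell $0$ is $j$-admissible for all $j$. Let $\Phi^1,\Phi^2,\Phi^3$ be random sets of faults, each $k$-dependent and containing any given point with probability at most $\delta(k)$. They may depend on each other. Then, with probability at least $9/10$, there is for every $J$ a perturbation of $\Pi$ up to the end of stage $J$ such that
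\begin{enumerate}
\item[(a)] it avoids $\Phi^1\cup\Phi^2\cup\Phi^3$;
\item[(b)] at the end of each round of a stage $j\le J$, it is supported in the level $j$ cell containing $0$, and its logical bit at $0$ is one.
\end{enumerate}
\end{theorem}
\begin{proof}
At level $j$ we count time from the start of stage $j$, and give the label $0$ to the cell containing the level $0$ cell $0$. Put $\Phi_0^a=\Phi^a$. Let $\Phi_{j+1}^a$ be the set of $(x,s)$ whose window contains more than $k^2$ points of $\Phi^a_j$. Points at distance at least six have windows at distance at least $m_{j+1}\ge k$. By induction every $\Phi_j^a$ is $k$-dependent.

Let $\delta_j$ be the supremum of $\PP[(x,s)\in\Phi_j^a]$. A window has at most $25m_{j+1}^3$ points, and among more than $k^2$ points two are at distance at least $k$. Therefore
\[
\delta_{j+1}\le(25m_{j+1}^3\delta_j)^2 .
\]
The numbers $\beta_j=5000\,m_{j+1}^3m_{j+2}^3\delta_j$ then satisfy $\beta_{j+1}\le\beta_j^2$. Choose $\delta(k)$ such that $\beta_0\le1/20$. Consider the event that, for all $j$ and $a$, the set $\Phi_j^a$ misses the rectangle
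\[
R_j=\{(x,s):|x|\le3m_{j+1},\ 0\le s\le4m_{j+1}^2\}.
\]
It fails with probability at most $\sum_j105\,m_{j+1}^3\delta_j\le\sum_j\beta_j\le1/10$.

On this event we construct perturbations $\Delta_j$ of level $j$ avoiding $\bigcup_a\Phi^a_j$, for $j=J,J-1,\dots,0$. Let $\varepsilon_j\in V_j$ be the unit vector indexed by cell $0$. Throughout stage $j$ we let $\Delta_j$ have $A=\varepsilon_j$ in cell $0$, and let everything else vanish. This is a perturbation, because the promotion does not erase data positions. It avoids the faults because they miss $R_j$. This defines $\Delta_J$.

For $j<J$, the value at the end of stage $j$ encodes $\Delta_{j+1}(0)$ and vanishes outside the data positions. We continue $\Delta_j$ by lemma~\ref{lift}. The lemma applies because the initial window lies in $R_j$, and because any point outside $\bigcup_a\Phi_{j+1}^a$ has at most $3k^2=\ell/2$ faults in its window. The perturbation $\Delta_0$ satisfies (a), and (b) follows from the last statement of the lemma.
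\end{proof}

\section{Application: An unstable filter}\label{sec:filter}

\subsection{The signal}

We use three copies $\sO,\sN,\sS$ of the level $0$ tape, for ``old'', ``new'' and ``slow''. Each cell has one further bit, the \emph{board}. Initially everything is zero.

\emph{Step} $s=1,2,\dots$ applies the $s$-th instruction of $\Pi$ to $\sO$, with coins as fresh values. During a round it also applies this instruction to $\sN$ and $\sS$, with their own coins, and moves the whole tape $\sS$ by $20$ cells to the right. The first step of each round and of each promotion has an idle instruction, and begins with the following exchange.
\begin{enumerate}
\item If a round has just ended, write $A^{\sO}+A^{\sS}$ on the board and then replace $\sO$ by $\sN$.
\item If a round begins, give $\sN$ the public bits of $\sO$, fill both its data registers with coins, and copy $\sN$ to $\sS$. If a promotion begins, set $\sN$ and $\sS$ to zero.
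\end{enumerate}
The board is unchanged by all other steps. During a round of stage $j$ the tape $\sS$ moves by $20M_j^2$ cells. This is a multiple of the period $M_j$, so at the end of the round the three tapes have the same public bits.

After step $s$ we store cell $x$ in frame $x+3s$, up to a fixed relabelling of the cells. Each step is then a rule with $n=24$. A halving, which only occurs on $\sO$, multiplies a register by its running sum. The rules that occur belong to a finite family that does not depend on $k$ or $m_0$. We apply proposition~\ref{rules} to this family, which fixes $G$ and $n'$. We then put $n''=n'+50$ and $k=2n''+2$, which fixes $\Pi$.

The signal $X$ is defined as follows. Negative sites are constant. The gadgets of lemma~\ref{clock} occupy the sites $0,\dots,v_0$. Step $s$ occupies the sites in $(v_{s-1},v_s]$, where $1\le v_s-v_{s-1}\le G-1$. The kernel is of the form \eqref{signal}, and the sites in $[0,v_s]$ form a finite Markov chain on their own. The tapes after step $s$ are displayed in the stream of site $v_s$.

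\begin{proof}[Proof of theorem~\ref{main}(i)]
Fix $s$, let $h$ be the number of halvings in the first $s$ steps, and start from any state. After a bounded time all gadgets up to $v_s$ behave as described in section~\ref{sec:machine}. The $i$-th halving acts on a sequence with one nonzero entry per period $2^{i-1}$. Its running sum has period $2^i$, and the two choices of the constant differ by a translation by $2^{i-1}$ frames. They therefore correspond to the two values of the next binary digit of the counter $b$.

It follows that there is a bounded time after which $(X_t^v)_{0\le v\le v_s}$ is a fixed function of a bounded stretch of the past of the coins and of the chain $Z$ with parameter $h$. The initial state enters only through the starting value of $Z$. By lemma~\ref{clock}(a) the law of these spins converges to a limit that does not depend on the initial state. This gives weak convergence and uniqueness of $\lambda$, and stability for cylinder sets. For measurable $A$ and a cylinder set $A'$ we have
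\[
\EE\bigl|\PP[X_t\in A\mid X_0]-\PP[X_t\in A'\mid X_0]\bigr|\le\lambda(A\triangle A'),
\]
which extends stability to all $A$.
\end{proof}

From now on $X$ is stationary. It is a function of the stationary chains $Z$, for all $h$, and of the independent coins of the steps. Let $\cH_0$ be the $\sigma$-field generated by these chains. The frames and all public bits are $\cH_0$-measurable. Adding a multiple of $G/2$ to $b$ preserves the frames and translates the public bits. Hence, given the frames, the position of any given cell in its block is uniformly distributed at each level.

\subsection{The chain of keys}

Let $j_0\ge1$ be large, depending on $p$. Number the rounds $0,1,2,\dots$, starting with the first round of stage $j_0$. Round $n$ has length $L_n$ and ends with step $s_n$. Thus $L_n=M_j^2$ if it belongs to stage $j$. Label the frames so that
\[
\tau_0+v_{s_0}\le0<\tau_1+v_{s_0},
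\]
and label the cells so that after step $s$ cell $x$ is stored in frame $x+3(s-s_0)$. A frame lasts at least $G-1$ units of time, and a step has at most $G-1$ sites. Therefore, if $s\ge s_0$ and $x+4(s-s_0)<0$, then
\begin{equation}\label{time}
\text{cell $x$ is displayed at site $v_s$ before time }(G-1)\bigl(x+4(s-s_0)+1\bigr)\le0 .
\end{equation}

Put $\Lambda_n=L_0+\dots+L_{n-1}$ and $x_n=M_{j_0}-20\Lambda_n$. We follow the cell $x_n$ of $\sO$ during round $n$, and the cell $x_{n+1}$ during a promotion that comes after round $n$. Let $\Gamma$ be the event that $x_0$ is $j_0$-admissible and that each later promotion places the cell we follow at a data position. Since $x_n-x_{n+1}$ is a multiple of the current period, on $\Gamma$ the cell we follow is always admissible. By \eqref{rate}, $\PP[\Gamma]\ge9/10$.

On $\Gamma$, let $\kappa_n$ be the logical bit of $\sN$ at $x_{n+1}$ in round $n$. At the end of round $n\ge1$ the tape $\sO$ has the logical bit $\kappa_{n-1}$ at $x_n$. The tape $\sS$ has moved by $20L_n$ cells and has the logical bit $\kappa_n$ there. Consequently
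\begin{equation}\label{link}
\text{the board written after round $n$ has the logical bit $\kappa_{n-1}+\kappa_n$ at $x_n$.}
\end{equation}

The bit $\kappa_0$ is defined as soon as $x_0$ is $j_0$-admissible. In that case put $K=(-1)^{\kappa_0}$, and otherwise put $K=1$. After step $s_0$ we can read $K$ from $\sN$ in the level $j_0$ cell containing $x_1$, which lies in negative frames. We can also read it from $\sS$ in the level $j_0$ cell containing $x_0$, which lies in positive frames. In both cases the labels of the frames and the periodic public bits can be read at site $v_{s_0}$ on the same side of time $0$.

Thus $K$ is measurable both for the past and for the future of the finite Markov chain $(X^v_t)_{0\le v\le v_{s_0}}$. Past and future are conditionally independent given the present, so $K$ is almost surely a function of its state at time $0$. Let $A$ be a cylinder set with $\{K=1\}=\{X_0\in A\}$ almost surely.

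\subsection{Instability}

\begin{proof}[Proof of theorem~\ref{main}(ii)]
We show that for small $\theta>0$ and a suitable $j_0$,
\begin{equation}\label{two}
\EE\bigl|\EE[K\mid X_{\le-t},Y_{\le0}]\bigr|\ge\frac7{10}\quad\text{for all }t\ge1,
\qquad
\EE\bigl|\EE[K\mid Y_{\le0}]\bigr|\le\frac15 .
\end{equation}
By the Markov property, the first conditional expectation equals $\EE[K\mid X_{-t},Y_{-t+1},\dots,Y_0]$. By Jensen's inequality, the second bound also holds given only $Y_{-t+1},\dots,Y_0$. Stationarity and the triangle inequality then give $2D_t(A)\ge7/10-1/5$, as required.

\smallskip
\emph{The remote past reveals $K$.} A majority vote among $N$ observations of the same bit errs with probability at most $e^{-N\theta^2/2}$.

We first recover the frames. Early frames are known from $X_{\le-t}$. Given $\tau_{i-1}$, the bit $\sigma_i$ is the value of the stream of every site $v_s$ at time $\tau_{i-1}+G-1$. For $i\le1$ it has been displayed at no fewer than $s_0-G-i$ of these sites by time $0$. Successive majority votes thus recover all $\tau_i$ with $i\le1$, and hence the labels of the frames, except with probability
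\[
\sum_{i\le1}e^{-(s_0-G-i)\theta^2/2}.
\]
The public bits are periodic in the frames, so they are then known from $X_{\le-t}$.

Next we read the boards. Let $n\ge1$. The rounds of stage $j$ have total length $M_{j+1}^2$. This is also the length of its promotion and of one round of stage $j+1$. Hence $L_n\le\Lambda_n$ and $s_n-s_0\le3\Lambda_n$. The board written after round $n$ is kept for at least $L_n$ steps. Its logical bit at $x_n$ depends on at most $L_n$ cells $x$, each within distance $L_n$ of $x_n$. For these cells and $s\le s_n+L_n$,
\begin{equation}\label{lead}
x+4(s-s_0)\le2\Lambda_n-20\Lambda_n+16\Lambda_n=-2\Lambda_n .
\end{equation}
By \eqref{time} each of them is displayed $L_n$ times before time $0$. Majority votes recover all sums in \eqref{link}, except with probability
\[
\sum_{j\ge j_0}m_{j+1}^2M_j^2\,e^{-M_j^2\theta^2/2}.
\]
For large $j_0$ the two error probabilities add up to at most $1/20$.

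Finally, \eqref{lead} also holds for the cells of $\sN$ that encode $\kappa_n$ after step $s_n$. For large $n$ they are displayed before time $-t$, so $\kappa_n$ is known. Adding the sums \eqref{link} yields $\kappa_0$ on $\Gamma$. We have found an estimator of $K$ that errs with probability at most $3/20$. This proves the first bound in \eqref{two}.

\smallskip
\emph{The observations alone do not reveal $K$.} We realise \eqref{obs} as follows. Each pair $(v,t)$ is independently \emph{exposed} with probability $\theta$. If it is exposed then $Y_t^v=X_t^v$, and otherwise $Y_t^v$ is an independent uniform sign. Let $\cH$ be generated by $\cH_0$, the exposed set and these signs. Given $\cH$, the coins of the steps are still independent and uniform.

We work conditionally on $\cH_0$ and on the event $\Gamma$. Translate the public history of $\sO$ so that the cell we follow is at the origin, using the translation by $x_0$ before round $0$. The translation changes only by multiples of the current period. So the result is a public history of $\Pi$ in which cell $0$ is admissible at all levels.

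Let $\Delta$ be a perturbation for this history. We transfer it to the three tapes, from round $0$ on, as follows.
\begin{itemize}
\item In round $n$, add $\Delta$ translated by $x_{n+1}$ to $\sN$. Add the same perturbation to $\sS$, moving along with that tape.
\item In round $n\ge1$, add $\Delta$ translated by $x_n$ to $\sO$.
\item In a promotion after round $n$, add $\Delta$ translated by $x_{n+1}$ to $\sO$.
\end{itemize}
Given the public bits, the data are linear in the coins, and this change is produced by adding a control to the coins. Indeed, within a round or promotion we add the fresh values of $\Delta$. At the start of a round the data of $\sN$ are coins, to which we add the current value of $\Delta$. The replacement of $\sO$ by $\sN$ respects the translations. At the end of a round $n\ge1$ the perturbations of $\sO$ and $\sS$ coincide, so the board is unchanged. Only the board written after round $0$ is perturbed.

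In each step, the copies of a cell $x$ of $\Delta$ among the inputs, outputs and coins are stored within $50$ frames of one of at most three frames. These are of the form $x+c_{s,a}$, $a=1,2,3$, where $c_{s,a}$ is deterministic. Call frame $i$ of a step exposed if the stream of one of the sites of that step has an exposed value in frame $i$. These events are independent, and each has probability at most $G^2\theta$. Let $(x,s)\in\Phi^a$ if, for $s'=s$ or $s'=s+1$, step $s'$ belongs to round $0$ or comes later and has an exposed frame within distance $n''$ of $x+c_{s',a}$.

Each $\Phi^a$ is $k$-dependent and contains a given point with probability at most $2kG^2\theta$. Choose $p_0$ such that this is at most $\delta(k)$ for $p>p_0$. This choice does not involve $j_0$. Theorem~\ref{guide} now gives an event $\Gamma'\in\cH$ with $\PP[\Gamma']\ge4/5$. On $\Gamma'$ there is, for every $J\ge j_0$, an $\cH$-measurable perturbation $\Delta$ with properties (a) and (b).

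Add the corresponding control to the coins, and let $v$ be the last site of stage $J$. By (b), the control changes the sign of $K$. Also by (b), the perturbed cells of the board lie in positive frames and to the right of $v_{s_0}$. They therefore affect only spins at positive times. By (a) and the last statement of proposition~\ref{rules}, no other perturbed register or coin affects an exposed spin up to site $v$. So the observations $Y_{\le0}^{\le v}$ made up to time $0$ and site $v$ are unchanged.

Given $\cH$, the control is a fixed translation of finitely many coins and preserves their law. Hence
\[
\EE\bigl[K\mid\cH\vee\sigma(Y_{\le0}^{\le v})\bigr]=0\quad\text{on }\Gamma' ,
\]
and so $\EE|\EE[K\mid Y_{\le0}^{\le v}]|\le1/5$. Letting $J\to\infty$, martingale convergence gives the second bound in \eqref{two}.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
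\item Ajtai, M. (2011). Secure computation with information leaking to an adversary. \emph{STOC 2011}.
\item Ananth, P., Ishai, Y. and Sahai, A. (2018). Private circuits: a modular approach. \emph{CRYPTO 2018}.
\item Blackwell, D. (1957). The entropy of functions of finite-state Markov chains. \emph{Trans. First Prague Conf. Information Theory}.
\item Cattell, K. and Muzio, J. C. (1996). Synthesis of one-dimensional linear hybrid cellular automata. \emph{IEEE Trans. Computer-Aided Design} 15.
\item Duc, A., Dziembowski, S. and Faust, S. (2014). Unifying leakage models: from probing attacks to noisy leakage. \emph{EUROCRYPT 2014}.
\item Eklund, O., Lang, A. and Schauer, M. (2025). Guided smoothing and control for diffusion processes. arXiv:2503.04326.
\item G\'acs, P. (2001). Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103.
\item Gidney, C. and Bergamaschi, T. (2025). A constant rate quantum computer on a line. Preprint.
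\item van Handel, R. (2009a). The stability of conditional Markov processes and Markov chains in random environments. \emph{Ann. Probab.} 37.
\item van Handel, R. (2009b). Observability and nonlinear filtering. \emph{Probab. Theory Related Fields} 145.
\item van Handel, R. (2012). On the exchange of intersection and supremum of $\sigma$-fields in filtering theory. \emph{Israel J. Math.} 192.
\item Ishai, Y., Sahai, A. and Wagner, D. (2003). Private circuits: securing hardware against probing attacks. \emph{CRYPTO 2003}.
\item Kunita, H. (1971). Asymptotic behavior of the nonlinear filtering errors of Markov processes. \emph{J. Multivariate Anal.} 1.
\item Niederreiter, H. (1987). Rational functions with partial quotients of small degree in their continued fraction expansion. \emph{Monatsh. Math.} 103.
\item Rebeschini, P. and van Handel, R. (2015). Phase transitions in nonlinear filtering. \emph{Electron. J. Probab.} 20. arXiv:1401.6450.
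\item Tong, X. T. and van Handel, R. (2014). Conditional ergodicity in infinite dimension. \emph{Ann. Probab.} 42.
\item Yamasaki, H. and Koashi, M. (2024). Time-efficient constant-space-overhead fault-tolerant quantum computation. \emph{Nature Physics} 20.
\item \.Zukowski, M., Zeilinger, A., Horne, M. A. and Ekert, A. K. (1993). ``Event-ready-detectors'' Bell experiment via entanglement swapping. \emph{Phys. Rev. Lett.} 71.
\end{list}}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of lemma~\ref{taps}]
For $c\in\FF_2^m$ let $J$ be the tridiagonal matrix with diagonal $c$ and ones next to the diagonal. Let $P=\det(x+J)$. Let $A$, $B$, $C$ be the same determinant with the first, the last, and both of these rows and columns removed. For $m=1$ put $A=B=1$ and $C=0$. The continuant identity reads $AB+PC=1$.

We claim that for each $m$ there is $c$ with
\[
P=x^m,\qquad A/P=\sum_{j:\,2^j\le m}x^{-\lfloor m/2^j\rfloor}.
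\]
For $m=1$ take $c=(0)$. Given $c$ of length $m$, consider $(c_1,\dots,c_m,0,c_m,\dots,c_1)$. Expanding at the middle gives
\[
P'=xP^2+BP+PB=xP^2,\qquad A'=xAP+CP+AB=xAP+1 .
\]
For $(c_1,\dots,c_{m-1},c_m+1,c_m+1,c_{m-1},\dots,c_1)$ we get
\[
P'=(P+B)^2+B^2=P^2,\qquad A'=(A+C)(P+B)+CB=AP+1 .
\]
In both cases $A'/P'=A/P+1/P'$. This proves the claim for $2m+1$ and $2m$.

Take $m=g-1$ and sites $v,\dots,v+m$. Site $v$ applies $f$ to its left neighbour, itself and its right neighbour. The vector $y$ of the other $m$ spins evolves by $y_{t+1}=Jy_t+(X_t^v,0,\dots,0)'$. Since $J^m=0$, after $m$ steps
\[
y_t=\sum_{n<m}J^n(X^v_{t-1-n},0,\dots,0)' .
\]
The entries $(1,1)$ and $(m,1)$ of $(x+J)^{-1}=\sum_nJ^nx^{-n-1}$ are $A/P$ and $x^{-m}$. Hence $X_t^{v+1}=\sum_jX^v_{t-\lfloor m/2^j\rfloor}$ and $X_t^{v+m}=X^v_{t-m}$. So the output is the stream of site $v$, and it obeys the stated recursion because $\lfloor m/2^j\rfloor+1=\lceil g/2^j\rceil$. The last statement follows since $(J^n)_{a1}=0$ for $n<a-1$.
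\end{proof}

\begin{proof}[Proof of lemma~\ref{clock}]
(a) The distances between triggers are independent, and take every value $d\in[G,2G]$ with positive probability. In such an interval $u$ has $\lceil d/2\rceil$ pulses. Its gaps equal two, except that the last one equals one if $d$ is odd. Any $G/2$ consecutive gaps thus contain at most one short gap, which gives the length of the frames.

Every state leads to a trigger. The increments of $b$ between triggers include consecutive integers, so the states at triggers communicate. Replacing an odd $d$ by $d+1$ lengthens a cycle by one without changing the increment, so the chain is aperiodic. Adding a constant to $b$ commutes with the transitions.

(b) \emph{Dividers.} Suppose that a stream has gaps in $[2^j,2^{j+1}]$. The gadget $o_t=o_{t-1}+i_t$ turns it into runs of ones and of zeros with lengths in that range. Apply $\Thin(1),\Thin(2),\dots,\Thin(2^j)$. The first pulse of a run is never removed, because the previous run is more than $2^j$ away. Within a run, $\Thin(2^i)$ turns spacing $2^i$ into spacing $2^{i+1}$. Only the first pulses survive. Altogether we have kept every second pulse of the input, and the new gaps lie in $[2^{j+1},2^{j+2}]$.

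A chain of dividers extracts the triggers from $z$. The gadget $o_t=i_t\vee(1+o_{t-1})$ produces $u$. A second chain of dividers leaves pulses at the times $\tau_i-w/2$. The states of the gadgets $o_t=o_{t-1}+i_t$ correspond to the binary digits of $a$ and $b$.

\emph{Carriers.} The gadget $\Grow(2^j)$ extends an isolated run of length $2^{j-1}$ to length $2^j$. Indeed, at length $d$ the value $e_t$ is the parity of the number of taps not exceeding $d$. Apply $\Grow(2),\dots,\Grow(w/2)$ and negate the stream. This gives runs that start at the times $\tau_i$ and are separated by $w/2$ zeros. The gadgets $\Thin(1),\dots,\Thin(w/4)$ leave pulses at $\tau_i+\{0,w/2,\dots,G-w\}$.

Now $\Flip$ and $\Kill(w/2+1)$ give the bit one to the first cluster of each frame and the bit zero to all others, since only the first has no guard $w/2$ before its own. Then $\Thin(w/2)$ leaves the carriers, and the first one still has bit one.

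\emph{Slots.} The gadget $\Grow(4)$ turns an isolated $11$ into $1111$ and leaves single pulses unchanged. The gadget $o_t=i_t(1+o_{t-1})(1+o_{t-2})$ turns $1111$ into $1001$. Together they replace a bit one by a new cluster at distance three.

Suppose that all bits are zero, that one cluster per frame is preceded by a gap $d\ge3$, and that all other gaps are at least $d+3$. Then $\Flip$, $\Kill(d+1)$, $\Flip$ give the bit one to exactly this cluster. Next we may apply $\Thin(d)$, which removes its guard and so moves the cluster forward by one. Alternatively, if $d\ge6$, we may create a new cluster after it as above. In this way we create the slots from left to right and move each into place. The assumptions on the $\pi_a$ ensure the condition on the gaps at all times.

\emph{Initial states.} The gadgets that only remove pulses satisfy $o_t\le i_t$, and in each use above the decision to remove a pulse is determined by a bounded stretch of the input. The gadgets $\Flip$ and $\Grow(g)$ are driven to zero by three and by $2g+1$ zeros in the input, respectively, and such stretches occur in every frame. The oscillator is reset by each trigger. So everything except the digits of $a$ and $b$ is forgotten in bounded time.
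\end{proof}

\begin{proof}[Proof of proposition~\ref{rules}]
\emph{Positions.} The number $Q\ge4$ of slots will depend only on the rules. Choose $0<y_1<\dots<y_Q=3/4$ such that the differences, starting with $y_1-0$, are strictly decreasing and less than $1/4$, and such that $1,y_1,\dots,y_{Q-1}$ are rationally independent. Put $\pi_a=\lfloor wy_a\rfloor$ with $w$ large. We call the slots $a<Q$ \emph{generic}, and write $I$ for the bit of slot $Q$. Let $c_0,c_1,\dots$ be the bits of the carriers of frame $i$. Let $c_-$ be the bit of the last carrier of frame $i-1$, which precedes $c_0$ by $w-\sigma$, where $\sigma=\sigma_i$.

Consider two clusters at distance $d\le2w$, at least one of which is a generic slot. Up to an error $O(1/w)$, the ratio $d/w$ is an irrational number $\gamma$. By rational independence, no other pair of clusters has normalised distance $\gamma2^{-j}$ with $j\ge0$, apart from the copies of this pair in other frames. Taps smaller than half the smallest gap read only zeros, and this leaves boundedly many $j$. So for large $w$, uniformly in $G$, the gadgets $\Kill(d-1)$, $\Kill(d)$ and $\Kill(d+1)$ act only on the second cluster of the pair, and read only at the first.

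Likewise, $\Kill(w)$, $\Kill(w+1)$ and $\Kill(2w-1)$ have normalised taps among $2,1,\frac12,\frac14,\dots$. They act only on carriers. They read only at the two preceding carriers and, in the case of $c_1$, at slot $Q$, which is at distance $w/4$.

\emph{Computing within a frame.} Let a pair as above lie in one frame and have bits $x$ and $x'$, in this order. Then $\Kill(d)$ performs $x'\leftarrow x'(1+x)$. The gadget $\Kill(d+1)$ reads the guard and clears $x'$. Placing it between two gadgets $\Flip$ sets $x'$ to one. Its variant $o_t=i_t(1+o_{t-1}e_t\cdot\text{coin})$ then turns $x'$ into a coin. So we can form NOR gates. Given enough generic slots in between, we can write any Boolean function of earlier generic slots and coins into a later slot.

\emph{Receiving.} Let $d-\sigma$ be the distance from $c_-$ to a generic slot. At the bit of this slot, the gadgets $\Kill(d+1)$, $\Kill(d)$ and $\Kill(d-1)$ see
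\[
e_t=1+\sigma,\qquad e_t=\sigma\vee c_-,\qquad e_t=\sigma c_-,
\]
respectively. These three values determine $\sigma$ and $c_-$. Using a few slots placed before the registers, we can thus make $\sigma$ available in the frame, and copy $c_-$ to any register.

\emph{Resetting the carriers.} The gadget $\Kill(w+1)$ clears $c_2,c_3,\dots$, and it clears $c_0$ if $\sigma=0$. A subsequent $\Kill(w)$ clears $c_0$ if $\sigma=1$. The bit $c_1$ can be cleared or set from a generic slot. Once all carriers are cleared, the sequence $\Flip$, $\Kill(w+1)$, $\Flip$ gives
\begin{equation}\label{preset}
c_0=1+\sigma,\qquad c_2=c_3=\dots=1 .
\end{equation}

\emph{Sending.} Let $x$ be the bit of a generic slot. Arrange \eqref{preset} and $c_1=0$, and perform $c_2\leftarrow c_2(1+x)$. Then $\Kill(w)$ leaves $c_1$ and $c_2$ unchanged and gives $c_{a+1}=1+c_a$ for $a\ge2$. The last carrier has the odd index $G/w-1$, so it holds $x$. Together with the previous operations, this sets any register of frame $i$ to any function of the registers of frame $i-1$ and a coin, and leaves the other registers unchanged.

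\emph{Running sums.} Arrange \eqref{preset}, $c_1=1$ and $I=q+\sigma$. Apply $\Kill(2w-1)$, whose taps are $2w-1,w,w/2,\dots,2$. In the following, $c_-$ is the new value in the previous frame.

If $\sigma=0$, the tap $2w-1$ reads zeros. We get $c_0=1+c_-$ and $c_1=1+c_0+I=c_-+q$. If $\sigma=1$, then $c_0=0$, and at $c_1$ the tap $2w-1$ reads $c_-$. We get $c_1=1+c_-+I=c_-+q$ again. In both cases $c_{a+1}=1+c_a$ for $a\ge1$, so the last carrier holds $c_-+q$. Copying $c_-$ to a register yields a running sum of $q$.

\emph{Rules.} To realise a rule, first write its coins and its running sum into auxiliary registers. By repeated sending, store in further auxiliary registers of frame $i$ the data of the frames $i-1,\dots,i-n+1$. One more sending for each original register then writes the required function of the frames $i-2,\dots,i-n$. Finally clear all auxiliary registers, all other slots and all carriers.

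This uses a number of slots and gadgets that depends only on the family of rules, and each gadget has at most $2w$ sites. Having fixed $Q$ and $w$, we take $G$ larger than the resulting number of sites. Each gadget $\Kill$ satisfies $o_t\le i_t$ and passes all guards. Except in the running sum, the value of each output bit in frame $i$ is determined by the input in the frames $i-1$ and $i$. The gadget $\Flip$ is reset in every frame. With the last statement of lemma~\ref{taps}, this proves the assertions on initial states and on dependence.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lift}]
Shifts move symbols without changing them, so each symbol keeps its position within its word. For a pair $(x,s)$ at which $\Delta'$ is nonzero, let $E(x,s)$ be the set of positions of all word symbols, of $A$ or $B$, that stand at a fault in $W(x,s)$. Each fault meets two symbols, so $|E(x,s)|\le\ell$. Also $E(x,0)$ is empty.

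Let $s\ge1$. Each fault belongs to at most two passes. So one of the $\ell+1$ passes of the $s$-th simulated instruction has no fault in the blocks $x$ and $x+1$. Choose one and call it the \emph{safe pass} of $(x,s)$.

At time $0$ we place $\Delta'(0)$ on the data positions and zero elsewhere. The fresh values are chosen as follows.
\begin{itemize}
\item In the safe pass of $(x,s)$, choose the masks of block $x$ so that both words vanish on $E(x,s)$. This is possible by \eqref{code}. If a word encodes zero, make it the zero word.
\item If the $s$-th simulated instruction assigns a fresh value to cell $x$, choose a word that encodes the value prescribed by $\Delta'$. Take the zero word if this value is zero, and a word vanishing on $E(x,s)$ otherwise.
\item All other fresh values are zero.
\end{itemize}
A pass with zero fresh values in a block leaves the words of that block unchanged. Work symbols vanish outside safe passes. By construction $\Delta$ encodes $\Delta'$.

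We check by induction that at the times $sm^2$ every word that encodes zero is zero. In cells where $\Delta'(s)\ne0$, the safe pass ensures this. Suppose that $\Delta'(s)$ vanishes in a cell. Each of its two words has then been left unchanged, moved from a neighbour, or overwritten by zero, or it is the sum of the two previous words of the cell. In the last case both of these encoded zero. In all cases the word is zero by the induction hypothesis.

It remains to see that $\Delta$ avoids $\Phi$. During the safe pass of $(x,s)$, all symbols of block $x$ stay in the blocks $x$ and $x+1$, where there is no fault. Consider a nonzero word at any other time. It is one of the following:
\begin{itemize}
\item an initial word of a block $x$, in which case we put $s=0$;
\item a word produced in the safe pass of some $(x,s)$, or by the fresh assignment to $(x,s)$;
\item the sum of the two words that block $x$ held at time $sm^2$.
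\end{itemize}
In each case $\Delta'$ is nonzero at $(x,s)$, and the word vanishes on $E(x,s)$. It is overwritten, or enters a safe pass, no later than during the simulated instruction $s+1$. Until then it stays within the blocks $x-1,\dots,x+2$, and hence in $W(x,s)$. By the definition of $E(x,s)$, none of its nonzero symbols meets a fault.
\end{proof}

\end{document}
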